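# Obstructed Calabi-Yau $n$-folds Can Be Detected by Counting Three Points.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Non-singular Calabi-Yau varieties have smooth deformation spaces, by the theorem of Bogomolov, Tian [13] and Todorov [14]. Kawamata [7] allowed ordinary double points, and Namikawa [10] allowed all terminal singularities in dimension three. Gross [6] showed that canonical singularities cannot be allowed. For each $n\ge 3$ he found a Calabi-Yau $n$-fold, singular along a curve, at which two components of the Kuranishi space meet. Along one component it deforms to non-singular hypersurfaces in $\mathbf P^1\times\mathbf P^n$. Along the other it deforms to hypersurfaces with at worst terminal singularities in a different $\mathbf P^n$-bundle over $\mathbf P^1$.

Gross separates the components by counting moduli. This requires $h^1$ of the tangent bundle for the first family, as well as the dimensions of the anticanonical systems and automorphism groups of both bundles. For $n=3$ the two counts agree, and he adds an argument using the cubic form on the Picard group and the nefness of the tautological class $t$. The threefold case was later studied symplectically by Ruan [12], and through projective models by Mboya and Szendrői [9].

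We give a shorter proof of Gross's theorem, which counts no moduli and is the same for all $n\ge3$. On the first family, $|t|$ is base-point-free and $t^n=2$. On the second, we exhibit $n$ members of $|t|$ which meet transversally in three points, namely the roots of a cubic. If the Kuranishi space were irreducible, the first property would hold on a dense set and the second on a non-empty open set. But no variety has both.

The example, its two families and the idea of distinguishing them by means of $t$ are due to Gross, although we use no result of [6]. Deforming a scroll as a hypersurface in a larger scroll is a classical device; Mavlyutov [8] gives a toric version. The persistence of the three points is an elementary case of the semicontinuity of degrees of rational maps (compare [2], §4). What is new here, as far as we know, is its use to separate the components.

*Notation:* We work over $\mathbf C$, and $\mathbf P(\mathcal F)$ is the space of rank one quotients of $\mathcal F$. On a projective bundle over $\mathbf P^1$, $t$ is the class of $\mathcal O(1)$ and $f$ is that of a fibre. As in [6], a Calabi-Yau $n$-fold is normal and projective, has at worst canonical singularities, and satisfies $\omega_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. A *simple zero* of $n$ sections of a line bundle on an $n$-fold is a non-singular point at which they all vanish and, in a local trivialization, form a system of local coordinates.

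## §1. The Two Families in Coordinates.

Fix $n\ge3$, and put
$$P_1=\mathbf P^1\times\mathbf P^n,\qquad P_2=\mathbf P(\mathcal E),\qquad \mathcal E=\mathcal O_{\mathbf P^1}(-1)\oplus\mathcal O_{\mathbf P^1}^{\oplus(n-1)}\oplus\mathcal O_{\mathbf P^1}(1).$$
On both, $-K=(n+1)t+2f$. We write $X_i(s)\subseteq P_i$ for the divisor of a non-zero section $s\in H^0(\omega_{P_i}^{-1})$.

We use the usual bihomogeneous coordinates on the scroll $P_2$ ([11], Chapter 2). The base coordinates $u,v$ have class $f$. The fibre coordinates are $z$, of class $t+f$; then $x_2,\dots,x_n$, of class $t$; and $y$, of class $t-f$. Set
$$x_0=uy,\qquad x_1=vy.$$
Then $x_0,\dots,x_n$ are sections of $\mathcal O(t)$, and they cut out the curve
$$C=\{y=x_2=\dots=x_n=0\}.$$

Let $V=H^0(\mathcal I_C^{n-1}\otimes\omega_{P_2}^{-1})$. Consider an anticanonical monomial in which $z$ has exponent $k$ and $y$ has exponent $j$. It vanishes to order $n+1-k$ along $C$, so $V$ is spanned by the monomials with $k\le2$. Such a monomial has degree $j+2-k\ge j$ in $u,v$, so each factor $y$ can be absorbed into an $x_0$ or an $x_1$. Thus $V$ consists of the sections
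$$s=z^2a_0+za_1+a_2,\tag{$*$}$$
where $a_i$ is a form of bidegree $(i,\,n-1+i)$ in $(u,v;\,x_0,\dots,x_n)$.

Only part (i) of the next lemma is needed for the obstruction. Parts (ii) and (iii) identify the singularities of the varieties involved.

**Lemma 1.1.** *Let $s\in H^0(\omega_{P_2}^{-1})$ be non-zero, and let $X=X_2(s)$.*

*(i) $X$ is connected, $\omega_X\cong\mathcal O_X$, and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=H^1(\mathcal O_X(t))=0$.*

*(ii) For $s$ general in $V$, $X$ is a Calabi-Yau $n$-fold with singular locus $C$.*

*(iii) For $s$ general in $H^0(\omega_{P_2}^{-1})$, $X$ is a Calabi-Yau $n$-fold with at worst terminal singularities. It is non-singular if $n=3$.*

Proof: (i) Adjunction gives $\omega_X\cong\mathcal O_X$. We have $H^i(\mathcal O_{P_2})=0$ for $i>0$, and dually $H^i(\omega_{P_2})=0$ for $i\le n$. Also $H^1(\mathcal O_{P_2}(t))=H^1(\mathcal E)=0$, while $\omega_{P_2}(t)$ has no cohomology because it restricts to $\mathcal O(-n)$ on each fibre $\mathbf P^n$. Now use the sequence
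$$0\to\omega_{P_2}\to\mathcal O_{P_2}\to\mathcal O_X\to0$$
and its twist by $t$.

(ii) and (iii). Both linear systems contain all the sections $u^2x_i^{n+1}$ and $v^2x_i^{n+1}$, so they have no base points off $C$. By Bertini, the general member $X$ of either is non-singular off $C$. Being a connected hypersurface which is non-singular in codimension one, $X$ is a normal variety.

Resolve the base ideal of the system by a map $\rho:\tilde P\to P_2$ which is an isomorphism over $P_2-C$, with $\tilde P$ non-singular. Summing over the exceptional divisors $E$, write
$$K_{\tilde P}=\rho^*K_{P_2}+\sum k_EE,\qquad \rho^*X=\tilde X+\sum r_EE.$$
Here $r_E$ is the least order along $E$ of a member of the system. The proper transform $\tilde X$ is non-singular by Bertini, and
$$K_{\tilde X}=\rho^*K_X+\sum(k_E-r_E)E|_{\tilde X}.$$

Fix $E$, and work in a chart $z=u=1$ or $z=v=1$ which meets $\rho(E)$. Let $w$ be the remaining base coordinate. Put $e=\operatorname{ord}_Ey$ and $m=\min_{0\le i\le n}\operatorname{ord}_Ex_i$; both are at least $1$. The logarithmic form
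$$dw\wedge\frac{dy}{y}\wedge\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_n}{x_n}$$
has at worst a simple pole along $E$, so
$$k_E\ge e+(n-1)m-1.$$

In case (ii) the system contains the sections $z^2x_i^{n-1}$. Hence $r_E\le(n-1)m$ and $k_E-r_E\ge e-1\ge0$, so $X$ is canonical. It is singular along $C$, since $s$ vanishes there to order at least $n-1\ge2$.

In case (iii) the system contains the sections $z^3yx_i^{n-3}$. Hence $r_E\le e+(n-3)m$ and $k_E-r_E\ge2m-1>0$, so $X$ is terminal. If $n=3$, the member $z^3y=0$ is non-singular along the complete curve $C$, and therefore so is the general member. $\bullet$

## §2. The Obstruction.

By Douady [3] and Grauert [5], every compact complex space $X$ has a semi-universal deformation. Its base germ is the Kuranishi space. We need only the fact that every deformation of $X$ over a germ is pulled back from this one.

Let $p:\mathcal X\to S$ be a proper flat map of complex spaces, with fibres $X_b$. Let $\mathcal L$ be a line bundle on $\mathcal X$, with restrictions $L_b$. We use the following standard consequences of Grauert's theorems on direct images and base change ([4]; [1], Chapter III).

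(a) The function $\chi(L_b)$ is locally constant. If $H^i(L_b)=0$, then the same holds at nearby points, and $R^ip_*\mathcal L=0$ near $b$. If $H^1(L_b)=0$, every section of $L_b$ extends to a neighbourhood of $X_b$.

(b) If $H^1(\mathcal O_{X_0})=H^2(\mathcal O_{X_0})=0$, then every line bundle on $X_0$ extends to $\mathcal X$ over the germ $(S,0)$, uniquely up to isomorphism. Indeed, (a) and the exponential sequence give
$$(R^1p_*\mathcal O_{\mathcal X}^*)_0\cong(R^2p_*\mathbf Z)_0=H^2(X_0,\mathbf Z)\cong\operatorname{Pic}X_0.$$

**Lemma 2.1.** *Let $X$ be a projective scheme of dimension $n$, and let $L$ be a line bundle on $X$, with*
$$H^1(\mathcal O_X)=H^2(\mathcal O_X)=H^1(L)=0.$$
*Let $(X'_\lambda,L'_\lambda)$ and $(X''_\mu,L''_\mu)$ be deformations of $(X,L)$ over a disc. Suppose there is an integer $d$ such that, for all small non-zero $\lambda$ and $\mu$,*

*(1) $L'_\lambda$ is generated by global sections, and $(L'_\lambda)^n=d$;*

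*(2) some $n$ sections of $L''_\mu$ have at least $d+1$ simple zeros.*

*Then no irreducible component of the Kuranishi space of $X$ contains both deformations. In particular, the Kuranishi space is reducible.*

Proof: Each deformation is induced by an arc in the Kuranishi space, and each arc lies in some component. Suppose that one component contains both arcs. Let $S$ be a small, reduced and irreducible representative of it, with family $p:\mathcal X\to S$.

By (b), $L$ extends to a line bundle $\mathcal L$ on $\mathcal X$, which induces the given bundles along the two arcs near $0$. An ample bundle extends as well, so we may assume that all $X_b$ are projective. By (a), we may also assume that $\dim X_b=n$, $L_b^n=d$ and $H^1(L_b)=0$ for all $b\in S$.

Let $B\subseteq S$ be the set of $b$ for which $L_b$ is not generated by global sections. Since sections extend from every fibre, $B$ is the image under $p$ of the support of
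$$\operatorname{coker}(p^*p_*\mathcal L\to\mathcal L).$$
As $p$ is proper, $B$ is a closed analytic set. By (1), $B\ne S$. Since $S$ is irreducible, $B$ is nowhere dense.

By (2), on some fibre $X_{b_0}$ there are $n$ sections of $L_{b_0}$ with $d+1$ simple zeros. Extend these sections to the neighbouring fibres. The flat map $p$ is smooth at the $d+1$ points, so by the implicit function theorem the extended sections have $d+1$ simple zeros on $X_b$ for every $b$ near $b_0$.

Choose such a $b$ outside $B$. By the implicit function theorem again, the simple zeros survive any small change of the $n$ sections within $H^0(L_b)$. But $L_b$ is generated by global sections, so $n$ general sections cut out a finite scheme of length $L_b^n=d$. This is a contradiction. $\bullet$

We can now prove Theorem 2.2 of [6]. No hypothesis on the singularities of $X_2(s)$ is needed.

**Theorem 2.2.** *For every non-zero $s\in V$, the Kuranishi space of $X=X_2(s)$ is reducible, and hence singular, at $X$. More precisely, $X$ deforms to non-singular members of $|-K_{P_1}|$, and this smoothing lies on a different component from the family of deformations of $X$ within $|-K_{P_2}|$.*

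Proof: Write $s$ as in $(*)$, and let $L=\mathcal O_X(t)$. Lemma 1.1 (i) gives the vanishing required in Lemma 2.1. We write down two deformations satisfying (1) and (2) with $d=2$. On both, the line bundle is $\mathcal O(t)$.

*The first deformation.* Let $W=\mathbf P(\mathcal O_{\mathbf P^1}(-1)\oplus\mathcal O_{\mathbf P^1}^{\oplus(n+1)})$. It has coordinates $u,v,z,x_0,\dots,x_n$ of the same classes as before, but now $x_0$ and $x_1$ are independent variables. Put $q=ux_1-vx_0$, and choose a form $g(u,v;x_0,\dots,x_n)$ of bidegree $(2,n+1)$ with $X_1(g)$ non-singular. Define $X'_\lambda\subseteq W$ by
$$q=\lambda z,\qquad z^2a_0+za_1+a_2+\lambda g=0.$$

For $\lambda=0$, the first equation says that $(x_0,x_1)=(uy,vy)$ for a unique $y$. It therefore defines $P_2$, and $X'_0=X$. For $\lambda\ne0$, it eliminates $z$ and defines $P_1$, so
$$X'_\lambda\cong X_1\bigl(g+\lambda^{-1}a_2+\lambda^{-2}qa_1+\lambda^{-3}q^2a_0\bigr).$$
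These identifications respect $t$. The last hypersurface is non-singular at $\lambda=\infty$, and hence for all but finitely many $\lambda$. Near $\lambda=0$ the family is flat, since its fibres have codimension two in $W$ and are cut out by two equations.

On $P_1$ the system $|t|$ is base-point-free, and
$$t^n\cdot\bigl((n+1)t+2f\bigr)=2.$$
Thus (1) holds.

*The second deformation.* Let
$$X''_\mu=X_2\bigl(s+\mu\,y\,x_0^{n-3}(z^3-u^3x_0^3)\bigr).$$
The chart $u=y=1$ of $P_2$ is an affine space with coordinates $x_1,\dots,x_n,z$, and on it $x_0=1$. The $n$ sections $x_1,\dots,x_n$ of $\mathcal O(t)$ cut out the $z$-axis. By $(*)$, the equation of $X''_\mu$ restricts on this axis to
$$\mu(z^3-1)+c_0z^2+c_1z+c_2,$$
where the constants $c_i$ do not depend on $\mu$.

The discriminant of this cubic is a polynomial in $\mu$ with leading term $-27\mu^4$. So for all small $\mu\neq0$ the cubic has three simple roots. At each of the corresponding points, the equation of $X''_\mu$ has non-zero $z$-derivative, so $x_1,\dots,x_n$ are local coordinates on $X''_\mu$. These are three simple zeros, and (2) holds.

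By Lemma 2.1, no component contains both $X'_\lambda$ and $X''_\mu$. Finally, the germ of $|-K_{P_2}|$ at $X$ is smooth, so it maps into a single component. That component contains $X''_\mu$, and therefore does not contain $X'_\lambda$. $\bullet$

Taking $s$ general in $V$ and applying Lemma 1.1, we obtain for each $n\ge3$ a Calabi-Yau $n$-fold with canonical singularities along a curve and with obstructed deformations. It is smoothed along one component of its Kuranishi space. Along another it deforms to Calabi-Yau $n$-folds with at worst terminal singularities, which are non-singular when $n=3$.
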